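# Identification of anisotropic fractional Brownian fields by quadratic variations: a sharp criterion

Claude

*Autonomous unpublished manuscript*

An anisotropic fractional Brownian field on $\mathbb R^d$ is specified by a Borel function $H$ of the direction. We study when one realization on a bounded domain determines $H$. The answer is given by an explicit index $\Delta(H)$: the function $H$ is identifiable if $\Delta(H)<d/4$, and it is not if $\Delta(H)>d/4$. A single estimator, built from quadratic variations of lattice data, is strongly consistent throughout the first case. As applications, we show that all Hurst functions are identifiable if and only if $d\ge4$, and we find the exact Sobolev regularity needed in dimensions two and three.

## Introduction

Bonami and Estrade [5] introduced the Gaussian fields whose Hurst index $H$ depends on the direction of the frequency. Bégyn [3] considered the identification of a Borel function $H$ from one realization, and estimated its essential infimum by quadratic variations along a segment. Ayache, Bonami and Estrade [2] and Biermé and Richard [4] estimated $H(\theta)$ through the regularity of a Radon transform; the rates in [4] are for Hölder functions $H$. Escande and Richard [10] proposed a variogram fit for $H$ together with the directional amplitude, and assessed it by simulation. These works do not say which Hurst functions can be identified.

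We answer this question, apart from one boundary case, with no regularity assumption. The obstacle is that a bounded window mixes neighbouring frequencies, so rough directions can hide smooth ones. We measure this effect by an index $\Delta(H)$ and show that its critical value is $d/4$. Below that value we construct a strongly consistent estimator, which also works when the regularity of Radon transforms no longer gives $H$. The starting point is that the mean quadratic variation, as a function of the scale, is a Laplace transform of the distribution of $H$. Its lower-order terms appear as a bias in [3]; here we invert them.

Section 1 fixes the notation. Section 2 contains the two main theorems and their proofs. Section 3 applies them to classes of Hurst functions.

# 1. Notation

Let $d\ge2$ and let $S$ be the unit sphere of $\mathbb R^d$. We write $d\theta$ and $|\cdot|$ for its surface measure, $B(\theta,\rho)=\{u\in S:|u-\theta|<\rho\}$ for its caps and $\mathcal B(\xi,r)$ for the balls of $\mathbb R^d$. Except for caps, the sets and functions that we choose on $S$ are invariant under $\theta\mapsto-\theta$. The letters $K$ and $c$ denote positive constants that may change from line to line.

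A pair $(H,\tau)$ of Borel functions on $S$ is *admissible* if $H$ takes its values in a compact subinterval of $]0,1[$ and $\tau$ in a compact subinterval of $]0,+\infty[$. We set $\underline H=\operatorname{ess\,inf}H$ and $\overline H=\operatorname{ess\,sup}H$. The anisotropic fractional Brownian field with Hurst function $H$ and amplitude (or topothesy) $\tau$ is

$$X(x)=\int_{\mathbb R^d}(e^{i\langle x,\xi\rangle}-1)f(\xi)^{1/2}\,dW(\xi),\qquad f(r\theta)=\tau(\theta)\,r^{-2H(\theta)-d},\tag{1}$$

where $W$ is a Hermitian complex white noise. The model of [3, 5] has $\tau=1$. We take a version that is locally Hölder of every order below $\underline H$. We fix a closed cube $D$ and denote by $P_{H,\tau}$ the law of $X$ on $C(D)$. The pair $(H,\tau)$ is *identifiable* if $P_{H,\tau}$ is singular to $P_{H',\tau'}$ for every admissible pair $(H',\tau')$ that is not almost everywhere equal to it.

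Define

$$M_\rho(\theta)=\frac1{|B(\theta,\rho)|}\int_{B(\theta,\rho)}\rho^{2H(u)}\,du,\qquad H^\flat(\theta)=\limsup_{\rho\to0^+}\frac{\log M_\rho(\theta)}{2\log\rho}.\tag{2}$$

The quantity $\rho^dM_\rho(\theta)$ is of the order of the average of $f$ at distance about one from the frequency $\theta/\rho$. We have $H^\flat\ge\underline H$, and $H^\flat\le H$ almost everywhere by the Lebesgue density theorem. For a non-empty open set $U\subset S$ and $a\in\,]0,1]$, put

$$\Delta(H;U,a)=\operatorname*{ess\,sup}_{U}\,(H\wedge a-H^\flat),\qquad \Delta(H)=\operatorname*{ess\,sup}_S\,(H-H^\flat).\tag{3}$$

Finally, $\mathcal M$ is the set of positive measures $\mu=\mu_\theta(dh)\,d\theta$ on $S\times[0,1]$ with $\mu_{-\theta}=\mu_\theta$ and $\|\mu\|:=\operatorname{ess\,sup}_\theta\mu_\theta([0,1])<\infty$. An admissible pair is represented by $\mu_{H,\tau}=\tau(\theta)\delta_{H(\theta)}(dh)\,d\theta$.

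# 2. The results

## 2.1. Criterion and estimation

**Theorem 1.** *Let $(H,\tau)$ and $(H',\tau')$ denote admissible pairs, let $U\subset S$ be open and non-empty, and let $a\in\,]0,1]$.*

1. *Assume that $\Delta(H;U,a)<d/4$. If $P_{H',\tau'}$ is not singular to $P_{H,\tau}$, then $H'\wedge a=H\wedge a$ a.e. on $U$, and $\tau'=\tau$ a.e. on $U\cap\{H\le a\}$.*
2. *Assume that $\Delta(H;U,a)>d/4$. There are $h_0\in\,]0,1[$ and a set $A\subset U\cap\{H\wedge a>h_0\}$ of positive measure such that $P_{H',\tau'}$ is equivalent to $P_{H,\tau}$ whenever $(H',\tau')=(H,\tau)$ outside $A$ and $H'\ge h_0$ on $A$.*

*In particular, $(H,\tau)$ is identifiable if $\Delta(H)<d/4$, and it is not identifiable if $\Delta(H)>d/4$.*

**Theorem 2.** *Let $\lambda\in\,]0,1[$. There are estimators $\widehat H_n$ and $\widehat\tau_n$, which depend only on $\lambda$ and on the values of $X$ on $D\cap n^{-1}\mathbb Z^d$, such that for every admissible pair with $\inf\tau>\lambda$, almost surely:*

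1. *$\widehat H_n\wedge a\to H\wedge a$ in $L^1(U)$ whenever $\Delta(H;U,a)<d/4$; in particular, $\widehat H_n\to H$ in $L^1(S)$ if $\Delta(H)<d/4$;*
2. *$\widehat\tau_n\to\tau$ in $L^1(S)$ if $\Delta(H)\le d/4-\lambda$ or if $d\ge4$.*

**Remarks.** (i) In Theorem 1, $D$ can be any bounded set with non-empty interior, since such a set lies between two cubes. In case 2, taking $H'=h_0$ on $A$ shows that even the whole path on $D$ cannot determine $H\wedge a$ on $U$.

(ii) The case $\Delta(H)=d/4$ is not decided, and Theorem 2 gives no rate of convergence.

(iii) The number $d/4$ is familiar for additive perturbations of a field with a single index. See Cheridito [8] and van Zanten [16] for $d=1$, Anderes [1] for Matérn fields, and Safikhani and Xiao [15] for sufficient spectral conditions for equivalence. Castruccio [7] proves a dichotomy for spectral densities that are comparable to one power of $|\xi|$ and have a finite power expansion. This excludes (1) when $H$ is not constant. Here the reference exponent $H^\flat$ varies with the direction, and there may be a continuum of powers.

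## 2.2. Directional quadratic variations

Fix a non-zero smooth function $\psi:\mathbb R\to[0,1]$ supported in $]1,2[$. Fix smooth functions $\eta,\zeta\ge0$ supported in $D$, with $\int\eta=1$ and $\zeta=1$ near the support of $\eta$. For a smooth function $w:S\to[0,1]$ and an integer $j\ge1$, define the real filter $\varphi_{w,j}$ by its Fourier transform

$$\widehat\varphi_{w,j}(r\theta)=w(\theta)\psi(2^{-j}r).$$

For a bounded Borel function $Y$ on $D$, set $\overline Y=\int\eta Y$ and

$$V_j(w;Y)=\int\eta(x)\big[\varphi_{w,j}*\big(\zeta\,(Y-\overline Y)\big)(x)\big]^2dx .$$

We compare this quadratic variation with

$$v_j(w;\mu)=\int w(\theta)^2\Lambda(h)\,4^{-jh}\,\mu(d\theta,dh),\qquad \Lambda(h)=\int\psi(r)^2r^{-2h-1}dr>0.$$

Since $\|\varphi_{w,j}-\varphi_{w',j}\|_\infty\le K2^{jd}\|w-w'\|_\infty$, we have

$$|V_j(w;Y)-V_j(w';Y')|\le K4^{jd}(1+\|Y\|_\infty+\|Y'\|_\infty)^2\big(\|w-w'\|_\infty+\|Y-Y'\|_\infty\big).\tag{4}$$

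The weights $w$ will be chosen from the data, so as to keep the directions with little energy. For each $k\ge1$, fix $O(2^{k(d-1)})$ smooth functions $\beta_{k,m}\ge0$ on $S$ such that:

- $\sum_m\beta_{k,m}^2=1$ and $\|\beta_{k,m}\|_{C^p}\le K_p2^{kp}$ for all $p$;
- each of them vanishes outside two opposite caps of radius $2^{-k}$;
- a cap of radius $2^{-k}$ meets a bounded number of their supports.

Fix also a countable set $\mathcal X$ of smooth functions $S\to[0,1]$ with the following property: whenever a compact set lies in an open set, some $\chi\in\mathcal X$ equals one on the first and is supported in the second.

Let $\iota=(b,\varepsilon,\chi)$, where $b\le1$ and $\varepsilon\in\,]0,1/2[$ are rational and $\chi\in\mathcal X$. Put

$$j_k=\lceil(1+\varepsilon)k\rceil,\qquad J_k=\mathbb Z\cap[j_k+2,(1+2\varepsilon)k],\qquad s_k=2^{-k(2b+d-1)}.$$

With $\omega(t)=\min(1,(2-t)_+)$, define for $1\le l\le k$

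$$\alpha_k=\frac\pi2\sum_m\omega\Big(\frac{V_{j_k}(\beta_{k,m};Y)}{s_k}\Big)\beta_{k,m}^2,\qquad w_{l,k}=\chi\,\sin\alpha_k\prod_{i=l}^{k-1}\cos\alpha_i .$$

The sum of the squared weights telescopes:

$$\sum_{k\ge l}w_{l,k}^2=\chi^2\Big(1-\prod_{k\ge l}\cos^2\alpha_k\Big).\tag{5}$$

In a derivative of order $p$ of $w_{l,k}$, at most $p$ factors are differentiated and the others are bounded by one. Since $\sum_{i\le k}2^i\le2^{k+1}$, it follows that $\|w_{l,k}\|_{C^p}\le K_p2^{kp}$, whatever $Y$ is.

We say that $\mu\in\mathcal M$ *passes the test* $(\iota,k)$ on $Y$ if

$$|V_j(w_{l,k};Y)-v_j(w_{l,k};\mu)|\le2^{-k(2b+d/2-\varepsilon)}\qquad\text{for all }l\le k,\ j\in J_k.\tag{6}$$

It is *compatible* with $Y$ if, for every $\iota$, it passes the test $(\iota,k)$ for all large $k$. Note that the weights in (6) do not depend on $\mu$.

**Proposition 3.** *Let $X$ be given by (1), and take $Y=X$.*

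1. *The probability that $\mu_{H,\tau}$ fails the test $(\iota,k)$ is at most $K2^{-\varepsilon k}$. Here $K$ depends only on $\iota$ and on the two intervals containing the values of $H$ and $\tau$. Thus $\mu_{H,\tau}$ is almost surely compatible with $X$.*
2. *Almost surely, for every $\iota$ and every $\theta$ with $H^\flat(\theta)>b$, we have $\alpha_k(\theta)=\pi/2$ for infinitely many $k$.*

**Proof of Proposition 3.** Write $\mu=\mu_{H,\tau}$. We call a random variable *negligible* if its $L^p$ norm is $O(2^{-Nk})$ for all $p$ and $N$, uniformly in the indices other than $k$ and $\iota$.

*Step 1: removal of the window.* Set

$$X^{(j)}(x)=\int_{2^j<|\xi|<2^{j+1}}e^{i\langle x,\xi\rangle}f(\xi)^{1/2}dW(\xi),\qquad Q_j(w)=\int\eta\,(\varphi_{w,j}*X^{(j)})^2 .$$

Then $\varphi_{w,j}*(X-\overline X)=\varphi_{w,j}*X^{(j)}$. Let $\mathcal W_k$ be the class of weights satisfying the bounds $\|w\|_{C^p}\le K_p2^{kp}$ obtained above. For $w\in\mathcal W_k$ and $j_k\le j\le2k$, integration by parts gives

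$$|\varphi_{w,j}(x)|\le K_N2^{jd}(1+2^{j-k}|x|)^{-N},\qquad 2^{j-k}\ge2^{\varepsilon k}.$$

The function $1-\zeta$ vanishes near the support of $\eta$, and $\int|X(y)-\overline X|(1+|y|)^{-d-2}dy$ has moments of all orders. Hence

$$\sup_{w\in\mathcal W_k}|V_j(w;X)-Q_j(w)|\quad\text{is negligible.}\tag{7}$$

*Step 2: deterministic weights.* Let $w$ be deterministic and $g=\widehat\varphi_{w,j}^{\,2}f$. Then $\mathbb EQ_j(w)=\int g=v_j(w;\mu)$. Since $\widehat\eta$ decreases rapidly,

$$\operatorname{Var}Q_j(w)=2\iint|\widehat\eta(\xi-\xi')|^2g(\xi)g(\xi')\,d\xi\,d\xi'\le K\Big(\int g\Big)\sup_\xi\int_{\mathcal B(\xi,1)}g .$$

In polar coordinates this gives

$$\operatorname{Var}Q_j(w)\le K2^{-j}\Big(\int_Sw^24^{-jH}\Big)\sup_\theta\int_{B(\theta,2^{-j})}w^24^{-jH}.\tag{8}$$

In particular, $\operatorname{Var}Q_j(w)\le K2^{-j}v_j(w;\mu)^2$. All $L^p$ norms are equivalent on the second Wiener chaos (Janson [13], Theorem 5.10). Put $e_{k,m}=v_{j_k}(\beta_{k,m};\mu)$. By (7) and Markov's inequality, for every $N$, outside an event of probability $O(2^{-Nk})$,

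$$|V_{j_k}(\beta_{k,m};X)-e_{k,m}|\le\tfrac12e_{k,m}+\tfrac14s_k\qquad\text{for all }m.\tag{9}$$

*Step 3: proof of statement 2.* Almost surely, (9) holds for all large $k$. Let $H^\flat(\theta)>b'>b$. There are arbitrarily small $r$ with $M_r(\theta)\le r^{2b'}$. For such an $r$, choose $k$ with $2^{1-k}\le r<2^{2-k}$. If $\beta_{k,m}(\theta)\ne0$, then $\beta_{k,m}$ vanishes outside $B(\theta,r)\cup B(-\theta,r)$. Therefore

$$e_{k,m}\le Kr^{d-1}M_r(\theta)=o(s_k).$$

By (9), $V_{j_k}(\beta_{k,m};X)\le s_k$ for all these $m$ when $r$ is small, so $\alpha_k(\theta)=\pi/2$.

*Step 4: decoupling of the weights.* Fix $l\le k$ and $j\in J_k$. The field $X'=X-X^{(j)}+X^{(j)}(0)$ is independent of $X^{(j)}$. Let $w$ and $w'$ be the weights $w_{l,k}$ computed from $X$ and from $X'$.

For $i\le k$, the Fourier transform of $\varphi=\varphi_{\beta_{i,m},j_i}$ is bounded by one and vanishes for $|\xi|\ge2^{j-1}$. The spectrum of $X^{(j)}$ lies in $\{|\xi|\ge2^j\}$, and $\widehat\zeta$ and $\widehat\eta$ decrease rapidly. Thus $\varphi*\big(\zeta(X^{(j)}-\overline{X^{(j)}})\big)(x)$ is negligible, uniformly in $x$. Consequently,

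$$V_{j_i}(\beta_{i,m};X)-V_{j_i}(\beta_{i,m};X')\quad\text{is negligible.}\tag{10}$$

Since $\omega$ is Lipschitz, $\|w-w'\|_\infty$ is negligible too. By (4) and (7), the variable $V_j(w;X)-v_j(w;\mu)$ differs from $Q_j(w')-v_j(w';\mu)$ by a negligible term.

*Step 5: proof of statement 1.* Call $m$ retained if $V_{j_k}(\beta_{k,m};X')<2s_k$. Let $\Omega'$ be the event that $e_{k,m}\le5s_k$ for every retained $m$. It is determined by $X'$. By (9) and (10), its complement has probability $O(2^{-Nk})$ for every $N$.

We have $w'^2\le K\sum_{m\text{ retained}}\beta_{k,m}^2$ and $j\ge j_k$. Hence, on $\Omega'$, the integral of $w'^24^{-jH}$ over any cap of radius $2^{-k}$ is at most $Ks_k$. Conditionally on $X'$, the weight $w'$ is deterministic and (8) applies. On $\Omega'$ it gives

$$\mathbb E\big[(Q_j(w')-v_j(w';\mu))^2\mid X'\big]\le K2^{-k}\,2^{k(d-1)}s_k^2=K2^{-k(4b+d)}.$$

By Chebyshev's inequality, each inequality in (6) fails with probability at most $K2^{-2\varepsilon k}$. There are at most $k^2$ of them. The Borel–Cantelli lemma gives the last assertion. $\square$

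## 2.3. Inversion of the quadratic variations

The polynomials used below are those of the classical solution of the Hausdorff moment problem (Feller [11], Section VII.3). Their degree is only slightly larger than their order of vanishing at zero. This allows us to work with a short range of scales.

**Proposition 4.** *Almost surely, the following holds for all $(U,a)$ with $\Delta(H;U,a)<d/4$. Every $\mu'\in\mathcal M$ compatible with $X$ coincides with $\mu_{H,\tau}$ on*

$$\{(\theta,h):\ \theta\in U,\ h\le a,\ h<H^\flat(\theta)+d/4\}.\tag{11}$$

**Proof of Proposition 4.** Fix a path for which the almost sure conclusions of Proposition 3 hold. Set $\nu=\mu'-\mu_{H,\tau}$. Given $\kappa\in\,]0,d/8[$, choose a rational $\varepsilon\in\,]0,1/2[$ such that

$$5\varepsilon+\varepsilon\log_2(2e^2/\varepsilon)<\kappa,\qquad\text{and put}\quad\delta=\log_4\frac{1+2\varepsilon}{1+\varepsilon}.$$

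Steps 1 to 3 prove the following claim.

*Claim. Let $t\in[0,1]$ and suppose that $\nu\ge0$ on $U\times[0,t[$. Then $\nu_\theta$ vanishes on $[0,t+\delta[$ for almost every $\theta\in U$ such that $H^\flat(\theta)>t-d/4+2\kappa$.*

*Step 1: small moments.* Choose a rational $b$ with $t-d/4+\kappa<b<t-d/4+2\kappa$, and $\chi\in\mathcal X$ supported in $U$. Put $z=4^{t-h}$. For large $k$, both measures satisfy (6). We subtract the two inequalities and multiply by $4^{jt}\le2^{2kt+4\varepsilon k}$ to obtain

$$\Big|\int w_{l,k}^2\,\Lambda\,z^j\,d\nu\Big|\le2\cdot2^{-k(2\kappa-5\varepsilon)},\qquad l\le k,\ j\in J_k.\tag{12}$$

*Step 2: a polynomial cut-off.* Fix $t'\in\,]t,t+\delta[$ with $|\nu|(S\times\{t'\})=0$, and put $z_0=4^{t-t'}$. Fix a sign $\sigma$. Let $p=j_k+2$, and let $q\in\{\lfloor p/z_0\rfloor,\lfloor p/z_0\rfloor+1\}$ satisfy $(-1)^{q-p}=\sigma$. Since $z_0>(1+\varepsilon)/(1+2\varepsilon)$, the integers of $[p,q]$ belong to $J_k$ for large $k$. Define

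$$\Pi_k(z)=\sum_{i=p}^q\binom qiz^i(1-z)^{q-i}.$$

This is a linear combination of $z^p,\dots,z^q$. Because $q-p\le\varepsilon k$ and $q\le2k$, the sum of the absolute values of its coefficients is at most

$$\sum_{r\le\varepsilon k}\binom qr2^r\le(2/\varepsilon)^{\varepsilon k}(1+\varepsilon)^q\le(2e^2/\varepsilon)^{\varepsilon k}.$$

So (12) gives $|\int w_{l,k}^2\Lambda\,\Pi_k(z)\,d\nu|\le2\cdot2^{-\kappa k}$.

We have $\Pi_k(1)=1$ and $\Pi_k'(z)=p\binom qpz^{p-1}(1-z)^{q-p}$. Therefore $\sigma(\Pi_k(z)-1)\ge0$ for $z>1$, that is, for $h<t$. On this region $\nu$ is nonnegative above $U$. It follows that

$$\sigma\int w_{l,k}^2\,\Lambda\,\Pi_k(z\wedge1)\,d\nu\le2\cdot2^{-\kappa k}.\tag{13}$$

*Step 3: summation over the scales.* For $z\in[0,1]$, $\Pi_k(z)$ is the probability that a binomial variable with parameters $q$ and $z$ is at least $p$. Since $p/q\to z_0$, the law of large numbers shows that $\Pi_k(z\wedge1)\to\mathbf 1_{\{z>z_0\}}$ for $z\ne z_0$.

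Let $G=\{\theta:\sum_k\sin^2\alpha_k(\theta)=\infty\}$. This set does not depend on $\chi$, and it contains $\{H^\flat>b\}$ by Proposition 3. By (5), $\sum_{k\ge l}w_{l,k}^2$ is bounded by one and tends to $\chi^2\mathbf 1_G$ as $l\to\infty$. We sum (13) over $k\ge l$ and let $l\to\infty$. Dominated convergence, applied with both signs $\sigma$, gives

$$\int_{G\times[0,t'[}\chi^2\Lambda\,d\nu=0 .$$

As $\chi$ is arbitrary, $\int_{[0,t'[}\Lambda\,d\nu_\theta=0$ for almost every $\theta\in U\cap G$.

The hypothesis of the claim and its condition on $H^\flat(\theta)$ remain true when $t$ is decreased. So for almost every $\theta$ considered in the claim, the last identity holds for a countable dense set of $t'$ in $]0,t+\delta[$. Since $\Lambda>0$, the claim follows.

*Step 4: induction on the level.* Take $\kappa$ so small that $\Delta(H;U,a)<d/4-2\kappa$. Suppose that $t\le a$ and that $\nu\ge0$ on $U\times[0,t[$; this is trivially true for $t=0$.

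For almost every $\theta\in U$ with $H(\theta)\ge t$, we have $H^\flat(\theta)>t-d/4+2\kappa$. By the claim, $\nu_\theta$ then vanishes on $[0,t+\delta[$. If instead $H(\theta)<t$, then $\nu_\theta=\mu'_\theta\ge0$ on $[t,1]$. Hence $\nu\ge0$ on $U\times[0,t+\delta[$.

Since $\delta$ does not depend on $t$, finitely many steps give $\nu\ge0$ on $U\times[0,a[$. We may now apply the claim for all rational $t\le a$ and all small rational $\kappa$. This shows that $\nu$ vanishes on (11). $\square$

**Proof of Theorem 1, statement 1.** The paths with which $\mu_{H',\tau'}$ is compatible form a Borel set of full $P_{H',\tau'}$-measure. If the two laws are not singular, this set has positive $P_{H,\tau}$-measure. By Proposition 4, $\mu_{H',\tau'}=\mu_{H,\tau}$ on (11). For almost every $\theta\in U$, we have $H(\theta)\wedge a<H^\flat(\theta)+d/4$. Thus $\tau'(\theta)\delta_{H'(\theta)}$ and $\tau(\theta)\delta_{H(\theta)}$ agree on $[0,H(\theta)\wedge a]$, which is the conclusion. $\square$

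## 2.4. The estimators

We select the measure of least norm among those that pass the tests, as in the residual method for inverse problems.

**Proof of Theorem 2.** *Step 1: the constraints.* Identify $\mu\in\mathcal M$ with the function

$$F_\mu(\theta,t)=\mu_\theta([0,t]),\qquad F_\mu\in L^2(S\times[0,2]).$$

The set $\{\|\mu\|\le N\}$ is convex, closed and bounded, hence weakly compact. Integration by parts in $h$ shows that $v_j(w;\cdot)$ is a continuous linear functional.

Enumerate the triples $\iota$ by the integers $2,3,\dots$. By Proposition 3, we can fix integers $k_\iota\ge\iota$ with the following property. If $1/\iota\le H\le1-1/\iota$ and $1/\iota\le\tau\le\iota$, then $\mu_{H,\tau}$ fails some test $(\iota,k)$ with $k\ge k_\iota$ with probability at most $2^{-\iota}$. Hence, for every admissible pair, almost surely only finitely many tests with $k\ge k_\iota$ fail.

Let $\mathcal K_N$ be the set of measures with $\|\mu\|\le N$ that pass on $X$ all tests with $k\ge\max(N,k_\iota)$. It is convex and weakly compact, and its elements are compatible with $X$. Almost surely it is non-empty for large $N$.

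*Step 2: the definition.* Let $X_n(x)$ be the value of $X$ at a nearest point of $D\cap n^{-1}\mathbb Z^d$, and let $k(n)=\lfloor\sqrt{\log n}\rfloor$. Define $\mathcal K_{N,n}$ like $\mathcal K_N$, with three changes: use $X_n$ instead of $X$, keep only the tests with $k\le k(n)$, and add $1/k(n)$ to the right-hand side of (6).

Let $N_n$ be the least $N$ with $\mathcal K_{N,n}\ne\varnothing$, and let $\widehat F_n$ be the element of least $L^2$ norm in $\mathcal K_{N_n,n}$. It is a Borel function of the data. Indeed, there are finitely many constraints, they depend continuously on the data, and $\widehat F_n$ is the limit of the minimizers obtained by penalizing them. We set

$$\widehat H_n(\theta)=\int_0^1\mathbf 1_{\{\widehat F_n(\theta,t)\le\lambda\}}\,dt,\qquad \widehat\tau_n(\theta)=\frac1\lambda\int_{\widehat H_n(\theta)}^{\widehat H_n(\theta)+\lambda}\widehat F_n(\theta,t)\,dt .$$

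*Step 3: convergence of $\widehat F_n$.* Almost surely, $\|X_n-X\|_\infty=O(n^{-\underline H/2})$. Apply (4) first to the $\alpha_i$ and then to $V_j$. For fixed $N$, replacing $X$ by $X_n$ changes the left-hand side of (6) by

$$O\big(2^{Kk(n)}n^{-\underline H/2}\big)=o(1/k(n)).$$

This is uniform over $\iota$, over $k\le k(n)$ and over $\|\mu\|\le N$. Hence $\mathcal K_N\subset\mathcal K_{N,n}$ for large $n$, and every weak limit of elements of $\mathcal K_{N,n}$ along a subsequence lies in $\mathcal K_N$.

Let $N_*$ be the least $N$ with $\mathcal K_N\ne\varnothing$, and let $F_*$ be the element of least norm in $\mathcal K_{N_*}$. By weak compactness, $N_n=N_*$ for large $n$, and then $\|\widehat F_n\|_2\le\|F_*\|_2$. Every weak cluster point of $\widehat F_n$ belongs to $\mathcal K_{N_*}$, so it equals $F_*$. The norm inequality then gives $\widehat F_n\to F_*$ in $L^2$.

*Step 4: conclusion.* Assume that $\Delta(H;U,a)<d/4$. By Proposition 4, almost everywhere on $U\times[0,a]$, we have $F_*=0$ for $t<H(\theta)$ and $F_*\ge\inf\tau>\lambda$ for $t\ge H(\theta)$. Since $\widehat F_n$ is nondecreasing in $t$,

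$$\widehat H_n\wedge a=\int_0^a\mathbf 1_{\{\widehat F_n\le\lambda\}}\,dt\longrightarrow H\wedge a\qquad\text{in }L^1(U).$$

Under either assumption of statement 2, Proposition 4 with $U=S$ and $a=1$ gives $F_*(\theta,t)=\tau(\theta)$ for $H(\theta)\le t<H(\theta)+\lambda$. Together with $\widehat H_n\to H$ and $\widehat F_n\le N_*$, this yields $\widehat\tau_n\to\tau$ in $L^1(S)$. $\square$

## 2.5. Equivalent laws

Let $\mathcal E$ be the real span of the functions $\xi\mapsto e^{i\langle x,\xi\rangle}-1$, $x\in D$, with the norm $\|\Phi\|_f^2=\int|\Phi|^2f$. We use the Feldman–Hájek theorem in the following form (Ibragimov and Rozanov [12], Chapter III; see also [15], proof of Theorem 3.1). The laws with spectral densities $f$ and $f'$ are equivalent if the two norms are equivalent on $\mathcal E$ and the quadratic form $\|\cdot\|_{f'}^2-\|\cdot\|_f^2$ is Hilbert–Schmidt on the closure of $\mathcal E$ in $L^2(f)$.

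The key estimate, (16) below, is an uncertainty principle of Logvinenko–Sereda type. As in Kovrijkine [14], it rests on a Remez inequality.

**Proposition 5.** *Let $b\in\,]0,1[$ and $h_0>b+d/4$. Let $A\subset A_1\subset S$ be Borel sets such that, for some $\rho_0>0$ and all $\rho\le\rho_0$,*

$$M_\rho\ge\rho^{2b}\ \text{ on }A_1,\qquad |A_1\cap B(\theta,\rho)|\ge\tfrac12|B(\theta,\rho)|\ \text{ for }\theta\in A.\tag{14}$$

*If the admissible pair $(H',\tau')$ equals $(H,\tau)$ outside $A\cap\{H\wedge H'\ge h_0\}$, then $P_{H',\tau'}$ and $P_{H,\tau}$ are equivalent.*

**Proof of Proposition 5.** Define $\kappa>0$ by $2h_0=2b+d/2+2\kappa$. For $\Phi\in\mathcal E$, put

$$I(\xi)=\int|\Phi(\xi')|^2f(\xi')(1+|\xi-\xi'|)^{-d-1}d\xi'.$$

*Step 1: a crude bound.* We have $\Phi=\Phi*\phi$, where $\phi$ is a Schwartz function whose Fourier transform equals one on $D\cup\{0\}$. Moreover,

$$f(\xi')\ge c(1+|\xi'|)^{-d-2}\ge c(1+|\xi|)^{-d-2}(1+|\xi-\xi'|)^{-d-2}.$$

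By the Cauchy–Schwarz inequality, for every $N\ge0$,

$$\sup_{\mathcal B(\xi,1)}|\nabla^N\Phi|^2\le K_N(1+|\xi|)^{d+2}I(\xi).\tag{15}$$

*Step 2: the uncertainty principle.* We prove that

$$|\Phi(\xi)|^2\le KR^{2b+d+\kappa}I(\xi)\qquad\text{for }\xi=R\theta,\ \theta\in A,\ R\ge1.\tag{16}$$

By (15), we may assume that $R$ is large. Let $r=R^{-\kappa/(d+2)}$, and fix $N$ with $2N\kappa\ge(d+2)^2$. Let $T$ be the Taylor polynomial of $\Phi$ at $\xi$ of degree $N-1$, and let $L$ be the supremum of $|T|$ on $\mathcal B(\xi,2r)$. By (15),

$$|\Phi-T|^2\le Kr^{2N}R^{d+2}I(\xi)\le KI(\xi)\qquad\text{on }\mathcal B(\xi,2r).\tag{17}$$

By (14), the cone over $A_1$ occupies a fixed fraction of the volume of $\mathcal B(\xi,r)$. We use the Remez inequality of Brudnyi and Ganzburg [6]: if a measurable subset of a ball has relative volume at least $c$, then the supremum on the ball of the modulus of a polynomial is at most $K$ times its supremum on the subset, where $K$ depends only on $c$, $d$ and the degree. It provides $\xi_1=R_1\theta_1\in\mathcal B(\xi,r)$ with $\theta_1\in A_1$ and $|T(\xi_1)|\ge2c_1L$. Since $|\nabla T|\le KL/r$ on $\mathcal B(\xi,2r)$, we have $|T|\ge c_1L$ on a ball $\mathcal B_1=\mathcal B(\xi_1,c_2r)$ with $c_2\le1$.

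Put $\rho=c_2r/(2R_1)$. The ball $\mathcal B_1$ contains the points $R'u$ with $|R'-R_1|<c_2r/2$ and $u\in B(\theta_1,\rho)$. For these points $R'\le1/\rho$, so (14) gives

$$m:=\int_{\mathcal B_1}f\ge c\,\frac rR\,\rho^{d-1}M_\rho(\theta_1)\ge c\Big(\frac rR\Big)^{d+2b}\ge cR^{-2b-d-\kappa}.$$

By (17), $c_1^2L^2m\le\int_{\mathcal B_1}|T|^2f\le K(1+m)I(\xi)$. Since $|\Phi(\xi)|\le L$, this proves (16).

*Step 3: the Hilbert–Schmidt bound.* Let $g=f'-f$. For $j\ge0$, consider the two nonnegative forms

$$q_j^\pm(\Phi)=\int_{2^j\le|\xi|<2^{j+1}}|\Phi|^2g_\pm .$$

On this shell, $g$ vanishes outside the cone over $A$ and $|g|\le K2^{-j(2h_0+d)}$. By (16),

$$|\Phi(\xi)|^2|g(\xi)|\le K2^{-j(d/2+\kappa)}I(\xi).$$

Since $\int I\le K\|\Phi\|_f^2$, the operator norm of $q_j^\pm$ is at most $K2^{-j(d/2+\kappa)}$.

For an orthonormal family $(\Phi_i)$ in $\mathcal E$, Bessel's inequality gives $\sum_i|\Phi_i(\xi)|^2\le2\sup_{\|\Phi\|_f=1}|\Phi(\xi)|^2$. Since $I(\xi)\le\|\Phi\|_f^2$, the trace of $q_j^\pm$ is at most $K2^{jd}2^{-j(d/2+\kappa)}$. The squared Hilbert–Schmidt norm is at most the product of the operator norm and the trace, hence at most $K2^{-2j\kappa}$. So the Hilbert–Schmidt norms are summable in $j$.

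For $|\xi|<1$, (15) and $\Phi(0)=0$ give $|\Phi(\xi)|\le K|\xi|\,\|\Phi\|_f$. As $\int_{|\xi|<1}|\xi|^2|g|<\infty$, the low frequencies contribute a form of trace class. Thus $\|\Phi\|_{f'}^2=\langle(\mathrm{Id}+\Gamma)\Phi,\Phi\rangle_f$, where $\Gamma$ is self-adjoint and Hilbert–Schmidt.

*Step 4: equivalence of the norms.* Let $\Phi_n\in\mathcal E$ converge in $L^2(f)$ to an element $\Phi$ of the kernel of $\mathrm{Id}+\Gamma$. Then $\|\Phi_n\|_{f'}\to0$. Since $f'>0$, a subsequence tends to zero almost everywhere, so $\Phi=0$. The operator $\mathrm{Id}+\Gamma$ is therefore nonnegative and injective. It is invertible because $\Gamma$ is compact. The Feldman–Hájek theorem now applies. $\square$

**Proof of Theorem 1, statement 2.** There are rationals $b$ and $h_0>b+d/4$ such that

$$U\cap\{H^\flat<b\}\cap\{H\wedge a>h_0\}$$

has positive measure. Necessarily $0<b<h_0<1$. At each point of this set, $M_\rho\ge\rho^{2b}$ for all small $\rho$. This holds with a common bound on $\rho$ on a subset $A_1$ of positive measure. By the Lebesgue density theorem, the second condition in (14) holds, for a smaller $\rho_0$, on a subset $A\subset A_1$ of positive measure. Proposition 5 gives the result. $\square$

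# 3. Classes of Hurst functions

In this section, $\widehat H_n$ is the estimator of Theorem 2 with $\lambda<\inf\tau$. When we call it consistent, we mean almost sure convergence in $L^1(S)$.

## 3.1. The results

**Corollary 6.** *The pair $(H,\tau)$ is identifiable, and $\widehat H_n$ is consistent, in each of the following cases:*

1. *$\overline H-\underline H<d/4$, which is always true if $d\ge4$;*
2. *$H$ is lower semicontinuous at almost every point.*

*For every admissible pair, $\widehat H_n\wedge(\underline H+d/4)$ is a consistent estimator of $H\wedge(\underline H+d/4)$.*

The second case covers continuous functions and the step functions in the example of [3], Section 4.1. In low dimension, some assumption on $H$ is needed. We denote by $W^{s,p}(S)$, for $0<s<1$ and $1\le p<\infty$, the fractional Sobolev space.

**Proposition 7.** *Let $d\in\{2,3\}$ and $0<\gamma<2-d/2$. There is an open set $E\subset S$ of arbitrarily small measure with the following properties.*

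1. *For each $h_1>0$, the laws with $\tau=1$ and*
$$H=h_1\mathbf 1_E+h\,\mathbf 1_{S\setminus E},\qquad h_1+\gamma/2+d/4<h<1,$$
*are all equivalent. The range of $h$ is non-empty when $h_1$ is small.*
2. *$\mathbf 1_E\in W^{s,p}(S)$ whenever $sp<\gamma(d-1)/(d-1+\gamma)$.*

Thus all Borel Hurst functions are identifiable if and only if $d\ge4$. In dimensions two and three, the Hurst function can be changed in all but a small set of directions without making the laws singular.

**Proposition 8.** *Let $t_2=1/2$ and $t_3=2/5$, and let $d\in\{2,3\}$.*

1. *If $sp\ge t_d$, every admissible pair with $H\in W^{s,p}(S)$ is identifiable, and $\widehat H_n$ is consistent.*
2. *If $sp<t_d$, there are two Hurst functions in $W^{s,p}(S)$ that differ on a set of positive measure and give equivalent laws.*

## 3.2. Proofs

**Proof of Corollary 6.** Since $H^\flat\ge\underline H$, we have $\Delta(H)\le\overline H-\underline H$ and $\Delta(H;S,a)\le a-\underline H$. At a point of lower semicontinuity, $H^\flat\ge H$, so $\Delta(H)=0$ in the second case. We apply Theorems 1 and 2. For the last assertion, we let $a$ increase to $\min(1,\underline H+d/4)$. $\square$

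**Proof of Proposition 7.** Let $\Theta_k$ be a maximal $2^{-k}$-separated subset of $S$, and put

$$r_k=2^{-k(1+\gamma/(d-1))},\qquad E=\bigcup_{k\ge k_0}\ \bigcup_{u\in\Theta_k}\big(B(u,r_k)\cup B(-u,r_k)\big).$$

Then $|E|\le K2^{-k_0\gamma}$. If $k\ge k_0$ and $2^{1-k}\le\rho<2^{2-k}$, every cap of radius $\rho$ contains one of the caps of radius $r_k$. Hence $M_\rho\ge c\rho^{2h_1+\gamma}$ on all of $S$ for small $\rho$. Given two allowed values $h$ and $h'$, we apply Proposition 5 with $A=A_1=S$, $h_0=h\wedge h'$ and $h_1+\gamma/2<b<h_0-d/4$. This proves statement 1.

In statement 2, $t=sp$ is less than one. The $p$th power of the Sobolev seminorm of $\mathbf 1_E$ is

$$\iint\frac{|\mathbf 1_E(u)-\mathbf 1_E(v)|}{|u-v|^{d-1+t}}\,du\,dv .$$

This expression is subadditive in $E$, and it is at most $Kr^{d-1-t}$ for a cap of radius $r$. It is therefore at most $K\sum_k2^{k(d-1)}r_k^{d-1-t}$. The series converges when $t<\gamma(d-1)/(d-1+\gamma)$. $\square$

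**Proof of Proposition 8.** The number $t_d$ is the value of $\gamma(d-1)/(d-1+\gamma)$ at $\gamma=2-d/2$. So statement 2 follows from Proposition 7.

For statement 1, we decrease $s$ so that $sp=t_d$. Let $q=p(d-1)/(d-1-sp)$, so that $sq=2-d/2$. The function

$$G(u)=\int_S\frac{|H(u)-H(v)|^p}{|u-v|^{d-1+sp}}\,dv$$

is integrable. Write $[\cdot]_B$ for the average over $B=B(\theta,\rho)$. The fractional Sobolev–Poincaré inequality ([9], Theorem 6.7, in a chart and after scaling) gives

$$\big[\,|H-[H]_B|^q\,\big]_B\le K\rho^{sq}\,[G]_B^{\,q/p}.$$

At almost every $\theta$, $[G]_B$ stays bounded and $[H]_B\to H(\theta)$ as $\rho\to0$. For each $\delta>0$, the proportion of $B$ on which $H<H(\theta)-\delta$ is then $O(\rho^{2-d/2})$. Consequently,

$$M_\rho(\theta)\le\rho^{2H(\theta)-2\delta}+O\big(\rho^{2\underline H+2-d/2}\big).$$

It follows that $H^\flat\ge\min(H,\underline H+1-d/4)$ almost everywhere. Hence

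$$\Delta(H)\le\max\big(0,\ \overline H-\underline H-1+d/4\big)<d/4,$$

and Theorems 1 and 2 apply. $\square$
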